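\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wm}{\widetilde{m}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Asymptotics in Spin-Boson type models\\ from an anticommutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Dam and M\o ller that the dressed fiber Hamiltonians of a spin-boson type model converge in norm resolvent sense to a Van Hove Hamiltonian when the interaction diverges. We observe that the qubit term equals its own anticommutator with a field operator whose argument tends to zero. The usual relative bound for field operators and the resolvent identity then finish the proof. No discretisation or compactness is needed, and we obtain an explicit rate of convergence.
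\end{abstract}

\section{Introduction}
In this paper, we study a qubit which is coupled linearly to a bosonic field, in the limit where the interaction diverges. For a single bosonic mode, norm resolvent convergence in this limit was proven in \cite{Hirokawa} and \cite{HMS}. A recent account of that argument, which rests on compactness of the free resolvent, is given in \cite{HHL}. For a general field the free resolvent is not compact. The result is then due to Dam and M\o ller \cite[Theorem 4.1]{DM}, who used it to study excited states and self-energy renormalisation.

Building on \cite{DM}, the paper \cite{ALLV} extends the conclusion to a class of generalised spin-boson models. Two related questions have also been studied: failure of strong resolvent convergence without dressing in \cite{HLV}, and wave function renormalisation in \cite{FHV}. The closest earlier proof of the general theorem that we know of is the original one. It discretises the dispersion relation, splits off a subsystem with compact resolvents, and applies the compactness argument there. The pieces are put together using semigroups, and a further limit takes care of the infrared part of the interaction.

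We explain our argument for the massive model in three dimensions, where $\omega(k)=\sqrt{m^2+\lvert k\rvert^2}$ with $m>0$, and the interaction is $v_{g,\Lambda}=g\,\omega^{-1/2}1_{\{\omega\leq\Lambda\}}$ with $g>0$ and $\Lambda>m$. Put $f=\omega^{-1}v_{g,\Lambda}$. Then $\norm{f}$ diverges when either $g$ or $\Lambda$ does. After dressing and subtraction of the self-energy, the fiber Hamiltonian is $d\Gamma(\omega)+\eta W$, where $2\eta$ is the energy gap of the qubit and $W=W(2f,-1)$ is a displaced parity operator. One has to show that the term $\eta W$ disappears in the limit. This takes two steps.
\begin{enumerate}
\item Let $h=f/(4\norm{f}^2)$. Conjugation by $W$ reflects the field operator $\varphi(h)$ into $1-\varphi(h)$, so
\begin{equation}\label{eq:idea}
W=\varphi(h)W+W\varphi(h).
\end{equation}
Now multiply by $R=(d\Gamma(\omega)+i)^{-1}$ on both sides. Each field operator then stands next to a resolvent, and hence $\norm{RWR}=O(\norm{h})=O(\norm{f}^{-1})$.

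\item By the resolvent identity, the distance between the resolvents of $d\Gamma(\omega)+\eta W$ and $d\Gamma(\omega)$ is at most a constant times $\norm{RWR}$.
\end{enumerate}
The same two steps prove the theorem in general, including for massless fields.

The second step is taken from \cite{Hirokawa}, \cite{HMS} and \cite[Lemma 5.4]{DM}. That displaced parity operators act as reflections is classical, see \cite{Grossmann} and \cite{Royer}. The first step is an operator form of integration by parts, similar in spirit to the commutator estimate of Lieb and Yamazaki \cite{LY} for the polaron. Our contribution is the observation that \eqref{eq:idea} replaces both the compactness argument and the whole reduction to it.

\section{Notation and preliminaries}
Our notation follows \cite{DM}. Let $\cH$ be a separable Hilbert space, with inner product linear in the second argument, and let $\omega$ be a selfadjoint, non negative and injective operator on $\cH$. The graph norm of $\omega^{-1/2}$ is denoted by
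\begin{equation*}
\norm{h}_\omega=\big(\norm{h}^2+\norm{\omega^{-1/2}h}^2\big)^{1/2}.
\end{equation*}
On the bosonic Fock space $\cF_b(\cH)$ we have the annihilation and creation operators $a(h)$ and $a^\dagger(h)$, the selfadjoint field operators $\varphi(h)=\overline{a(h)+a^\dagger(h)}$ and the second quantisation $d\Gamma(\omega)$. The parity operator $\Gamma(-1)$ acts as $(-1)^n$ on the $n$-particle sector.

The exponential vectors $\epsilon(x)=\sum_{n\geq 0}x^{\otimes n}/\sqrt{n!}$ satisfy $\langle\epsilon(x),\epsilon(y)\rangle=e^{\langle x,y\rangle}$, and
\begin{equation*}
\cC=\operatorname{Span}\{\epsilon(x)\mid x\in\cD(\omega)\}
\end{equation*}
is dense in $\cF_b(\cH)$. For $f\in\cH$, the unitary Weyl operators $W(f,\pm1)$ are determined by
\begin{equation}\label{eq:Weyl}
W(f,\pm1)\epsilon(x)=e^{-\norm{f}^2/2\mp\langle f,x\rangle}\epsilon(f\pm x).
\end{equation}
We use two standard lemmas (see e.g.\ \cite{Derezinski} and \cite{Parthasarathy}). For completeness, both are proven in Appendix \ref{App}.

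\begin{lemma}\label{Lem:Bound}
Let $h\in\cD(\omega^{-1/2})$. Then $\cD(d\Gamma(\omega))\subset\cD(\varphi(h))$ and
\begin{equation}\label{eq:relbound}
\norm{\varphi(h)\psi}\leq 2\norm{h}_\omega\norm{(d\Gamma(\omega)+1)^{1/2}\psi},\qquad \psi\in\cD(d\Gamma(\omega)).
\end{equation}
The operator $d\Gamma(\omega)+\varphi(h)$ is selfadjoint on $\cD(d\Gamma(\omega))$, has $\cC$ as a core, and is bounded below by $-\norm{\omega^{-1/2}h}^2$.
\end{lemma}

\begin{lemma}\label{Lem:Weyl}
Let $f\in\cD(\omega)$ and $h\in\cD(\omega^{-1/2})$. Then $W(f,\pm1)\cC=\cC$, and on $\cC$ we have
\begin{align}
W(f,\pm1)\varphi(h)W(f,\pm1)^*&=\pm\big(\varphi(h)-2\operatorname{Re}\langle h,f\rangle\big),\label{eq:T1}\\
W(f,1)d\Gamma(\omega)W(f,1)^*&=d\Gamma(\omega)-\varphi(\omega f)+\langle f,\omega f\rangle,\label{eq:T2}\\
W(f,1)\Gamma(-1)W(f,1)^*&=W(2f,-1).\label{eq:T3}
\end{align}
In particular, $W(2f,-1)$ is selfadjoint.
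\end{lemma}

\section{The Spin-Boson model}
Let $\eta\in\RR$ and $v\in\cD(\omega^{-1/2})$, and let $\sigma_x,\sigma_z$ be the usual Pauli matrices. The Hamiltonian on $\CC^2\otimes\cF_b(\cH)$ and the fiber operator on $\cF_b(\cH)$ are
\begin{align*}
H_\eta(v,\omega)&=\eta\sigma_z\otimes1+1\otimes d\Gamma(\omega)+\sigma_x\otimes\varphi(v),\\
F_\eta(v,\omega)&=\eta\Gamma(-1)+d\Gamma(\omega)+\varphi(v).
\end{align*}
By Lemma \ref{Lem:Bound}, $F_\eta(v,\omega)$ is selfadjoint on $\cD(d\Gamma(\omega))$.

The two operators are related by the spin-parity decomposition of \cite{DM1}, which we need only for Corollary \ref{Cor}. Let $V$ be the unitary map which acts as $1\otimes 1$ on the even particle sectors and as $\sigma_x\otimes1$ on the odd ones. Conjugation by $V$ fixes $1\otimes d\Gamma(\omega)$, sends $\sigma_z\otimes1$ to $\sigma_z\otimes\Gamma(-1)$, and sends $\sigma_x\otimes\varphi(v)$ to $1\otimes\varphi(v)$. Thus
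\begin{equation}\label{eq:fibers}
VH_\eta(v,\omega)V^*=F_\eta(v,\omega)\oplus F_{-\eta}(v,\omega).
\end{equation}

\section{Results}
For $\wm>0$ let $P_{\wm}$ be the spectral projection of $\omega$ onto $(\wm,\infty)$, and let $\overline{P}_{\wm}=1-P_{\wm}$. For $v\in\cD(\omega^{-1/2})$ put
\begin{equation*}
C_v=2\norm{(d\Gamma(\omega)+1)^{1/2}(d\Gamma(\omega)+\varphi(v)+i)^{-1}},
\end{equation*}
which is finite by Lemma \ref{Lem:Bound} and the closed graph theorem. The following is \cite[Theorem 4.1]{DM}, with the estimate \eqref{eq:rate} added.

\begin{theorem}\label{Main}
Let $\eta\in\RR$, $\wm>0$ and $\{v_g\}_{g\in(0,\infty)}\subset\cD(\omega^{-1/2})$. Suppose that, as $g\to\infty$,
\begin{enumerate}
\item[\textup{(1)}] $\norm{\overline{P}_{\wm}v_g-v}_\omega\to0$ for some $v\in\cD(\omega^{-1/2})$,
\item[\textup{(2)}] $\norm{f_g}\to\infty$, where $f_g=\omega^{-1}P_{\wm}v_g$.
\end{enumerate}
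Then the operators
\begin{align}
\widetilde{F}_{\eta,\wm}(v_g,\omega)&:=W(f_g,1)F_\eta(v_g,\omega)W(f_g,1)^*+\norm{\omega^{-1/2}P_{\wm}v_g}^2\nonumber\\
&\phantom{:}=\eta W(2f_g,-1)+d\Gamma(\omega)+\varphi(\overline{P}_{\wm}v_g)\label{eq:dressed}
\end{align}
converge to $d\Gamma(\omega)+\varphi(v)$ in norm resolvent sense. More precisely, whenever $f_g\neq0$,
\begin{multline}\label{eq:rate}
\norm{(\widetilde{F}_{\eta,\wm}(v_g,\omega)+i)^{-1}-(d\Gamma(\omega)+\varphi(v)+i)^{-1}}\\
\leq C_v(1+\lvert\eta\rvert)\left(\frac{\lvert\eta\rvert\sqrt{1+\wm^{-1}}}{2\norm{f_g}}+\norm{\overline{P}_{\wm}v_g-v}_\omega\right).
\end{multline}
Moreover, for every $g$,
\begin{equation}\label{eq:lower}
\widetilde{F}_{\eta,\wm}(v_g,\omega)\geq-\lvert\eta\rvert-\norm{\omega^{-1/2}\overline{P}_{\wm}v_g}^2.
\end{equation}
\end{theorem}

Inequality \eqref{eq:lower} gives the uniform lower bound $-\lvert\eta\rvert-\sup_g\norm{\omega^{-1/2}\overline{P}_{\wm}v_g}^2$ of \cite{DM}. By (1), the supremum over $g\geq g_0$ is finite when $g_0$ is large. In \cite{DM} it is said to be finite over all $g>0$. This must be read as a tacit assumption, since (1) and (2) do not restrict small $g$: take $\cH=\CC^2$, $\omega=\operatorname{diag}(1,2)$, $\wm=1$ and $v_g=(g^{-1},g)$. Our proof does not use it.

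For the full Hamiltonian, the theorem shows that the dependence on $\eta$ is lost in the limit (compare \cite[Corollary 4.4]{DM}).

\begin{corollary}\label{Cor}
In the setting of Theorem \ref{Main}, let $c_g=\norm{\omega^{-1/2}P_{\wm}v_g}^2$. If $f_g\neq 0$, then the norm of
\begin{equation*}
(H_\eta(v_g,\omega)+c_g+i)^{-1}-(H_0(v_g,\omega)+c_g+i)^{-1}
\end{equation*}
is at most twice the right hand side of \eqref{eq:rate}. In particular, it tends to $0$ as $g\to\infty$.
\end{corollary}

\section{Proof of the main technical result}
In this section we fix $v\in\cD(\omega^{-1/2})$ and write $B=d\Gamma(\omega)+\varphi(v)$ and $R=(B+i)^{-1}$. Note that $R^*$ equals $R$ times the unitary operator $(B+i)(B-i)^{-1}$. Hence \eqref{eq:relbound} gives
\begin{equation}\label{eq:phiR}
\norm{\varphi(h)R^*}=\norm{\varphi(h)R}\leq C_v\norm{h}_\omega,\qquad h\in\cD(\omega^{-1/2}).
\end{equation}

\begin{lemma}\label{Key}
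Let $f\in\cD(\omega)$ and $h\in\cD(\omega^{-1/2})$ satisfy $\langle h,f\rangle=\frac14$. Then
\begin{equation*}
\norm{R\,W(2f,-1)\,R}\leq2C_v\norm{h}_\omega.
\end{equation*}
\end{lemma}
\begin{proof}
Write $W=W(2f,-1)$. By \eqref{eq:T1} we have $W\varphi(h)W^*=1-\varphi(h)$ on $\cC$. Applying this to $W\psi$ with $\psi\in\cC$, and pairing with $\phi\in\cD(d\Gamma(\omega))$, we get
\begin{equation*}
\langle\phi,W\psi\rangle=\langle\varphi(h)\phi,W\psi\rangle+\langle\phi,W\varphi(h)\psi\rangle.
\end{equation*}
This extends to all $\psi\in\cD(d\Gamma(\omega))$ by \eqref{eq:relbound}, because $\cC$ is a core for $d\Gamma(\omega)$. Both $R$ and $R^*$ map into $\cD(d\Gamma(\omega))$, so
\begin{equation*}
RWR=(\varphi(h)R^*)^*\,WR+RW\,\varphi(h)R.
\end{equation*}
The claim follows from \eqref{eq:phiR}, $\norm{W}=1$ and $\norm{R}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We have $f_g\in\cD(\omega)$, $\omega f_g=P_{\wm}v_g$ and
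\begin{equation*}
\langle f_g,\omega f_g\rangle=\langle v_g,f_g\rangle=\norm{\omega^{-1/2}P_{\wm}v_g}^2.
\end{equation*}
So by Lemma \ref{Lem:Weyl}, the two expressions in \eqref{eq:dressed} agree on $\cC$. By Lemma \ref{Lem:Bound}, both are selfadjoint and $\cC$ is a core for the second. They are therefore equal. The bound \eqref{eq:lower} follows from Lemma \ref{Lem:Bound}, since $W:=W(2f_g,-1)$ has norm $1$.

Now assume $f_g\neq0$ and take $h=f_g/(4\norm{f_g}^2)$ in Lemma \ref{Key}. As $h$ lies in the range of $P_{\wm}$, we have $h\in\cD(\omega^{-1/2})$ and $\norm{h}_\omega\leq\sqrt{1+\wm^{-1}}\,\norm{h}$. Thus
\begin{equation}\label{eq:RWR}
\norm{RWR}\leq\frac{C_v\sqrt{1+\wm^{-1}}}{2\norm{f_g}}.
\end{equation}
Put $u=\overline{P}_{\wm}v_g-v$ and $R_g=(\widetilde{F}_{\eta,\wm}(v_g,\omega)+i)^{-1}$. Since $\widetilde{F}_{\eta,\wm}(v_g,\omega)=B+\eta W+\varphi(u)$ on $\cD(B)$, the resolvent identity reads
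\begin{equation*}
R-R_g=\eta R_gWR+R_g\varphi(u)R.
\end{equation*}
Equivalently, $R_g=(1-\eta R_gW)R-R_g\varphi(u)R$. Substituting this into the term $\eta R_gWR$ yields
\begin{equation*}
R-R_g=\eta(1-\eta R_gW)\,RWR+R_g\,\varphi(u)R\,(1-\eta WR).
\end{equation*}
The operators $R$, $R_g$ and $W$ have norm at most $1$, so
\begin{equation*}
\norm{R-R_g}\leq(1+\lvert\eta\rvert)\big(\lvert\eta\rvert\,\norm{RWR}+\norm{\varphi(u)R}\big).
\end{equation*}
Together with \eqref{eq:RWR} and \eqref{eq:phiR} this proves \eqref{eq:rate}. The right hand side of \eqref{eq:rate} tends to $0$ by (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The unitary map $(W(f_g,1)\oplus W(f_g,1))V$ does not depend on $\eta$. By \eqref{eq:fibers}, it transforms $H_\eta(v_g,\omega)+c_g$ into $\widetilde{F}_{\eta,\wm}(v_g,\omega)\oplus\widetilde{F}_{-\eta,\wm}(v_g,\omega)$. Now compare both transformed resolvents with $R\oplus R$, using \eqref{eq:rate} for $\eta$, $-\eta$ and $0$.
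\end{proof}

\begin{remark}
The fiber operators are defined in \cite{DM} for all $\eta\in\CC$. The identity \eqref{eq:dressed} extends to such $\eta$ by \eqref{eq:T3}, and the convergence holds as well. Indeed, replace $i$ by $i(1+\lvert\eta\rvert)$ in $R$, $R_g$ and $C_v$. A Neumann series shows that $R_g$ exists with $\norm{R_g}\leq1$, and the estimates above are unchanged.
\end{remark}

\begin{remark}
Lemma \ref{Key} needs no spectral gap, so the proof also covers some cases where (1) fails. Let $0\neq w\in\cD(\omega^{-1})$. Taking $f_g=g\omega^{-1}w$, $h=w/(4g\norm{\omega^{-1/2}w}^2)$ and $u=v=0$, we find that
\begin{equation*}
W(f_g,1)F_\eta(gw,\omega)W(f_g,1)^*+g^2\norm{\omega^{-1/2}w}^2=d\Gamma(\omega)+\eta W(2f_g,-1)
\end{equation*}
converges to $d\Gamma(\omega)$ in norm resolvent sense at the rate $O(g^{-1})$, even for a massless field. The corresponding limit of the ground state energy is obtained by a separate argument in \cite[Theorem 4.6]{DM}.
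\end{remark}

\appendix
\section{Standard estimates and transformation rules}\label{App}

\begin{proof}[Proof of Lemma \ref{Lem:Bound}]
On the $n$-particle sector, $a(h)$ is $\sqrt{n}$ times the contraction of the first tensor factor with $h$. For $\psi\in\cD(d\Gamma(\omega))$ in this sector, the Cauchy-Schwarz inequality, the symmetry of $\psi$ and the canonical commutation relations give
\begin{align*}
\norm{a(h)\psi}^2&\leq n\norm{\omega^{-1/2}h}^2\norm{(\omega^{1/2}\otimes1\otimes\cdots\otimes1)\psi}^2=\norm{\omega^{-1/2}h}^2\norm{d\Gamma(\omega)^{1/2}\psi}^2,\\
\norm{a^\dagger(h)\psi}^2&=\norm{a(h)\psi}^2+\norm{h}^2\norm{\psi}^2.
\end{align*}
Summing over $n$ proves \eqref{eq:relbound}. It also shows that, for a unit vector $\psi\in\cD(d\Gamma(\omega))$ and $t=\norm{d\Gamma(\omega)^{1/2}\psi}$,
\begin{equation*}
\langle\psi,(d\Gamma(\omega)+\varphi(h))\psi\rangle\geq t^2-2t\norm{\omega^{-1/2}h}\geq-\norm{\omega^{-1/2}h}^2.
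\end{equation*}
The dense subspace $\cC$ lies in $\cD(d\Gamma(\omega))$, since $\norm{d\Gamma(\omega)x^{\otimes n}}\leq n\norm{\omega x}\norm{x}^{n-1}$. It is invariant under the unitary group, since $e^{isd\Gamma(\omega)}\epsilon(x)=\epsilon(e^{is\omega}x)$. Any dense subspace with these two properties is a core \cite[Theorem VIII.11]{RS}. By \eqref{eq:relbound}, the symmetric operator $\varphi(h)$ has $d\Gamma(\omega)$-bound $0$. So by the Kato-Rellich theorem \cite[Theorem X.12]{RS}, adding it to $d\Gamma(\omega)$ preserves selfadjointness, the domain and all cores.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Weyl}]
Write $W=W(f,\pm1)$. By \eqref{eq:Weyl}, $W\cC=\cC$ and $W^*\epsilon(x)$ is a nonzero multiple of $\epsilon(\pm(x-f))$. An operator $A$ on $\cC$ is determined by the function
\begin{equation*}
s_A(x,y)=\frac{\langle\epsilon(x),A\epsilon(y)\rangle}{\langle\epsilon(x),\epsilon(y)\rangle},\qquad x,y\in\cD(\omega),
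\end{equation*}
and unitarity of $W$ gives $s_{WAW^*}(x,y)=s_A(\pm(x-f),\pm(y-f))$. Making this substitution in
\begin{equation*}
s_{\varphi(h)}(x,y)=\langle h,y\rangle+\langle x,h\rangle\qquad\text{and}\qquad s_{d\Gamma(\omega)}(x,y)=\langle x,\omega y\rangle
\end{equation*}
proves \eqref{eq:T1} and \eqref{eq:T2}. Finally, \eqref{eq:T3} holds because $W(f,1)\Gamma(-1)$ and $W(2f,-1)W(f,1)$ both send $\epsilon(x)$ to $e^{-\norm{f}^2/2+\langle f,x\rangle}\epsilon(f-x)$.
\end{proof}

\end{document}
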